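\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem,hyperref}
\setlist{nolistsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\per}{\mathrel{\overline{\wedge}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PGaL}{\mathsf{P\Gamma L}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title{On Schleiermacher's theorem for generalized hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{51E12, 20E42}
\keywords{Generalized Hexagons, Moufang Condition, Moufang Sets, Projectivities}

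\begin{abstract}
By a theorem of Schleiermacher, a projective plane is Moufang as soon as its projectivity group is a Moufang set. We show that the analogous statement for generalized hexagons is false. We construct thick generalized hexagons that are not Moufang, although the projectivity group of each point and each line lies between $\PSL_2(K)$ and $\PGaL_2(K)$, in the natural action, for some field $K$ of characteristic~$2$. The root groups of these Moufang sets are obtained from self-projectivities of length~$4$ that are prescribed before the hexagon is built.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of von Staudt, geometers have tried to recognize a projective plane from its group of projectivities. In 1970, Adolf Schleiermacher showed that the Moufang property can be recognized in this way \cite{Sch}. A projective plane is Moufang if and only if its projectivity group is a \emph{Moufang set}, that is, the stabilizer of a point has a normal subgroup acting sharply transitively on the other points of the line.

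Projectivity groups are defined for all generalized polygons. Norbert Knarr proved that they are doubly transitive, and that for Moufang polygons they contain the root groups and are Moufang sets \cite{Knarr}. In the other direction, Brouns, Tent and Van Maldeghem characterized some classes of Moufang quadrangles by stronger conditions on these groups \cite{BTV}. The general converse became relevant to group theory when Bader, Caprace and L\'ecureux used Schleiermacher's theorem to prove that cocompact lattices in exotic $\widetilde{A}_2$-buildings are not linear. They point out that its analogue for generalized quadrangles and generalized hexagons is unknown, and that this is what confines their proof to type $\widetilde A_2$ (cf.~\cite[\S1.2]{BCL}).

In this article, we settle the question for hexagons, and the answer is negative. We construct a thick generalized hexagon that is not Moufang and in which the special and the general projectivity group of every point and every line $v$ satisfy
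\[ \PSL_2(K)\leq \Pi^+(v)\leq \Pi(v)\leq \PGaL_2(K), \]
acting on the projective line over a field $K$ of characteristic $2$ (Theorem~\ref{main}). So the analogue fails even if both types of elements are considered and the Moufang sets are projective lines over commutative fields. Our method does not decide the case of quadrangles, and we do not claim that our hexagons occur at infinity of affine buildings.

Our construction has features in common with work of Sira Busch \cite{Busch}. She obtains the root elations of a quadrangle inside a polar space as self-projectivities of length $4$, and spreads them over the space by \emph{copying} their action along perspectivities. There, the ambient geometry forces the copies to agree. Here, we first prescribe some self-projectivities of length $4$ on a projective line, then copy the structure of that line along all perspectivities, and build the geometry in such a way that the copies agree.

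The hexagon is built by adjoining paths, as in Tits's free construction \cite{Tits77}. The projectivity groups of free geometries were studied by Funk and Strambach \cite{FS}, and our Definition~\ref{loose} is a substitute for the classical openness of free polygons (cf.~\cite{AT}). We need a substitute because prescribed projectivities force us to adjoin paths shorter than those of the free construction. Characteristic $2$ is used because it lets us work with fields in which every cross-ratio of four distinct points is transcendental.

\section{Preliminaries}

Our reference for generalized polygons is \cite{VM}.

\subsection{Generalized hexagons}

\begin{defn}
A \emph{partial hexagon} is a bipartite graph without cycles of length less than $12$. Its vertices of the two \emph{types} are called \emph{points} and \emph{lines}. The distance $d$ may take the value $\infty$. Two vertices are \emph{opposite} if they have the same type and distance at least $6$, and \emph{remote} if they have different types and distance at least $7$. A \emph{thick generalized hexagon} is a partial hexagon of diameter $6$ in which every vertex has at least three neighbors.
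\end{defn}

In a partial hexagon, a path of length at most $5$ is the only shortest path between its ends.

\begin{nota}
Let $v$ be a vertex, and let $b,c$ have the other type. We write $b\sim_v c$ if $b=c$, or if both are at distance at most $5$ from $v$ and the shortest paths from $v$ to them begin with the same edge. The class of $b$ is denoted by $[b]_v$.
\end{nota}

\begin{observation}\label{symm}
Let $v$ and $w$ be opposite. Then the neighbors of $w$ are pairwise inequivalent under $\sim_v$. For neighbors $b$ of $v$ and $c$ of $w$, each of $b\sim_v c$ and $b\sim_w c$ is equivalent to $d(b,c)=4$.
\end{observation}

A thick generalized hexagon is \emph{Moufang} if, for every path $(x_0,\dots,x_6)$, the automorphisms fixing all neighbors of $x_1,\dots,x_5$ act transitively on the $12$-cycles containing the path. We only need the following consequence, known as the regulus condition (cf.~\cite{Ronan}, \cite[\S6.3]{VM}).

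\begin{fact}\label{regulus}
In a Moufang hexagon, let $L_1,L_2,L_3$ be distinct lines at distance $3$ from each of two opposite points. Then every point at distance $3$ from $L_1$ and $L_2$ is at distance $3$ from $L_3$.
\end{fact}

\subsection{Projectivities}

Let $\Gamma$ be a thick generalized hexagon, and let $\Gamma(v)$ be the set of neighbors of $v$.

\begin{defn}
For opposite $v$ and $w$, the \emph{perspectivity} $v\per w$ maps $b\in\Gamma(v)$ to the unique element of $\Gamma(w)$ at distance $4$ from $b$. A composition $v\per v_1\per\dots\per v_{s-1}\per v$ is a \emph{self-projectivity of length $s$}. The self-projectivities form a group $\Pi(v)$, and those of even length form a subgroup $\Pi^+(v)$.
\end{defn}

\begin{fact}\label{twotrans}
The group $\Pi^+(v)$ is doubly transitive on $\Gamma(v)$. Any two vertices of the same type have a common opposite (cf.~\cite{Knarr}, \cite[\S1.5]{VM}).
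\end{fact}

\subsection{Circles}

A field extension $K/L$ is \emph{regular} if $K\otimes_LM$ is a domain for every extension $M/L$. The following properties are standard (cf.~\cite[Ch.~V, \S17]{Bou}).

\begin{fact}\label{fields}
\begin{enumerate}[label=(\roman*)]
\item Purely transcendental extensions are regular, and so are towers and unions of chains of regular extensions. If $K/L$ is regular, then $L$ is algebraically closed in $K$, and $\Frac(K\otimes_LM)$ is regular over $M$.
\item For a family of regular extensions $K_i/L$, the tensor product over $L$ is a domain. Its fraction field $K$ is their \emph{free compositum}. Suppose that $L\subseteq K_i'\subseteq K_i$ with $K_i/K_i'$ regular, and let $K'$ be generated by the $K_i'$. Then $K/K'$ is regular and $K_i\cap K'=K_i'$.
\end{enumerate}
\end{fact}

To avoid confusion with the lines of a hexagon, we give projective lines another name.

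\begin{defn}
A \emph{circle} is a set $P=K\cup\{\infty\}$, with coordinates given up to $\PGL_2(K)$, where $K$ is a regular extension of $\F_2$. An \emph{isomorphism} of circles is a bijection that is induced by a field isomorphism in suitable coordinates.

If $Z\subseteq P$ has at least three elements, we choose coordinates with $0,1,\infty\in Z$, let $K_Z$ be the field generated by $Z\setminus\{\infty\}$, and put $\<Z\>=K_Z\cup\{\infty\}$. We call $Z$ \emph{regular} if $K/K_Z$ is regular. If $|Z|\le2$, we put $\<Z\>=Z$ and call $Z$ regular as well. The sets $\<Z\>$ are the \emph{subcircles} of $P$. Bijections between subcircles with at most two elements count as isomorphisms.
\end{defn}

The automorphism group of $P$ is $\PGaL_2(K)$. Every set of three elements is a regular subcircle. Circles with a common regular subcircle of at least three elements have a \emph{free amalgam} over it, namely the circle over the free compositum of their fields.

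\begin{nota}
Let $P$ be a circle over $K$. Put $F(P)=K(s_0,s_1,s_\infty)$, with three indeterminates, and let $\gamma_P\in\PGL_2(F(P))$ map $0,1,\infty$ to them. We call the elements $\gamma_P(p)$, $p\in P$, \emph{generic coordinates}. They generate $F(P)$, and up to isomorphism they do not depend on the choice of $0,1,\infty$. For $Z\subseteq P$, let $F(Z)$ be the subfield generated by $\gamma_P(Z)$.
\end{nota}

If $0,1,\infty\in Z$, then $F(Z)=K_Z(s_0,s_1,s_\infty)$. This gives the following.

\begin{observation}\label{generic}
If $Z$ is regular, then $F(P)/F(Z)$ is regular, and $\gamma_P(p)$ is transcendental over $F(Z)$ for $p\notin\<Z\>$. In particular, the generic coordinates of any four distinct elements are algebraically independent over $\F_2$.
\end{observation}

\section{Gluing circles}

A new line of our hexagon has to receive a copy of every line opposite it, and the copies have to agree where these lines meet. This section provides the tool for that.

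\begin{defn}
A \emph{block system} is a set $\Omega$ with a family of subsets, the \emph{blocks}, each of which carries the structure of an infinite circle. A subset $Z\subseteq\Omega$ is \emph{initial} if every non-empty finite family of blocks not contained in $Z$ has a member with at most three elements that lie in $Z$ or in another member. The system is \emph{sparse} if $\emptyset$ is initial.

For $Z\subseteq\Omega$, let $R(Z)$ be the commutative $\F_2$-algebra generated by symbols $x_p$, $p\in Z$, and by the fields $F(B)$ for the blocks $B\subseteq Z$, subject to the relations $x_p=\gamma_B(p)$ for $p\in B$.
\end{defn}

\begin{lem}\label{glue}
Let $\Omega$ be sparse. Then each $R(Z)$ is a domain in which the $x_p$ are pairwise distinct. Denote its fraction field by $E(Z)$. If $Z$ is initial, then $E(\Omega)$ is a regular extension of $E(Z)$, and $x_p$ is transcendental over $E(Z)$ for all $p\notin Z$.
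\end{lem}

\begin{proof}
Suppose that the ring $R$ of some block system is a domain with pairwise distinct $x_p$. We claim:
\begin{itemize}
\item[(*)] Any three or fewer of the $x_p$ are algebraically independent over the field generated by the cross-ratios of the $x_p$.
\end{itemize}
Let $\gamma$ be a generic element of $\PGL_2$ over $\Frac(R)$. On each block, the $\gamma(x_p)$ are again generic coordinates. Hence $x_p\mapsto\gamma(x_p)$ defines a homomorphism on $R$, and it preserves cross-ratios. The images of three distinct $x_p$ are algebraically independent over $\Frac(R)$. This proves (*).

Now adjoin a block $B$ that meets the system in a set $Q$ with $|Q|\le3$. By (*), the new ring is
\[ R\otimes_{\F_2[x_p\,:\,p\in Q]}F(B)\ \subseteq\ \Frac(R)\otimes_{F(Q)}F(B). \]
By Observation~\ref{generic}, this is a domain containing $R$, its fraction field is regular over $\Frac(R)$, and each $x_p$ with $p\in B\setminus Q$ is transcendental over $\Frac(R)$. So the $x_p$ are still distinct. The same holds if we adjoin a single element lying in no block.

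If $Z$ is initial, then every finite family of blocks not contained in $Z$ can be ordered so that each member has at most three elements in $Z$ or in earlier members. Hence $R(\Omega)$ is a direct limit of rings $R'$ obtained from $R(Z)$ by finitely many of the above steps. Taking $Z=\emptyset$, we see that $R(\Omega)$ is a domain with distinct $x_p$. This applies to all $R(Z)$, since subsystems are sparse.

For initial $Z$, each $R'$ contains $R(Z)$. Moreover, for every field $M\supseteq E(Z)$, the ring $R'\otimes_{R(Z)}M$ is a domain in which each new $x_p$ is transcendental over $M$. These properties pass to the direct limit, and the lemma follows.
\end{proof}

We regard a sparse system $\Omega$ as a subset of the circle $P(\Omega):=E(\Omega)\cup\{\infty\}$. Every block is then a subcircle, with its given structure.

\begin{coro}\label{gluecor}
Let $\Omega$ be sparse and let $Z$ be initial.
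\begin{enumerate}[label=(\roman*)]
\item The set $Z$ is regular in $P(\Omega)$, and $\<Z\>\cap\Omega=Z$.
\item Up to an isomorphism fixing $Z$, the subcircle $\<Z\>$ depends only on $Z$ and the blocks contained in it.
\item If $Z$ consists of a block $B$ and finitely many further elements, then, in coordinates extending those of $B$, these elements are algebraically independent over the field of $B$.
\end{enumerate}
\end{coro}

\begin{proof}
We may assume $|Z|\geq3$. We have $\<Z\>\subseteq E(Z)\cup\{\infty\}$, and by (*) the field $E(Z)$ is purely transcendental over $K_Z$. This gives (i) and (ii). In (iii), the ring $R(Z)$ is a polynomial ring over $F(B)$.
\end{proof}

\section{Definition of atlases for partial hexagons}

We fix a regular extension $K_0\neq\F_2$ of $\F_2$, for example $\F_2(t)$. All partial hexagons in our construction contain, for each of the two types, pairwise opposite \emph{special} vertices $v_1$, $v_2$ and $w_\gamma$, where $\gamma\in\PGL_2(K_0)$. The pairs $\{v_i,w_\gamma\}$ are the \emph{special pairs}.

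\begin{defn}[\textbf{Atlases}]\label{atlas}
A \emph{partial atlas} on such a partial hexagon consists of the following data.
\begin{enumerate}
\item[(A1)] For each vertex $v$, an infinite circle $P_v$ and a map $\pi_v$ from the vertices of the other type to $P_v$ whose non-empty fibers are the classes of $\sim_v$.
\item[(A2)] For opposite $v$ and $w$, an isomorphism $g_{vw}=g_{wv}^{-1}$ from a regular subcircle $D_{vw}\subseteq P_v$ onto a regular subcircle $D_{wv}\subseteq P_w$, which maps $\pi_v(b)$ to $\pi_w(b)$ whenever $b$ is a neighbor of $v$ or of $w$.
\end{enumerate}
A \emph{slot} at $v$ is an element of $P_v$ that is not the image of a neighbor of $v$. The slots $\pi_v(b)$ with $b$ remote from $v$ are \emph{marked}. The \emph{matching graph} has all slots as vertices, and two slots are joined if some $g_{vw}$ maps one to the other. We require:
\begin{enumerate}
\item[(A3)] Distinct marked slots have distance at least $4$ in the matching graph.
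\item[(A4)] For each type, the circles of the special vertices carry fixed coordinates in which, for one field $L\supseteq K_0$, all maps of special pairs have domain and range $L\cup\{\infty\}$, with $g_{v_1w_\gamma}=\mathrm{id}$ and $g_{w_\gamma v_2}=\gamma$.
\end{enumerate}
We speak of an \emph{atlas} if $D_{vw}=P_v$ for all opposite $v$ and $w$.
\end{defn}

The slots are the future neighbors of $v$, and $g_{vw}$ is the future perspectivity. Condition (A4) prescribes the self-projectivities $v_1\per w_\gamma\per v_2\per w_{\mathrm{id}}\per v_1$.

\begin{lem}\label{complete}
Every partial atlas extends, by enlarging the circles, to an atlas on the same graph.
\end{lem}

\begin{proof}
We describe two operations. Both preserve (A1), (A2) and (A4) by Fact~\ref{fields}.

\textbf{(Non-special pairs)} For each non-special opposite pair $\{v,w\}$, take a circle $Q_{vw}=Q_{wv}$ containing $P_v$ and $P_w$ as regular subcircles that meet exactly in $D_{vw}$, identified with $D_{wv}$ by $g_{vw}$. We use the free amalgam if $|D_{vw}|\geq3$ and Corollary~\ref{gluecor} otherwise. Replace each $P_v$ by the free amalgam over $P_v$ of the circles $Q_{vw}$, and let the new $g_{vw}$ be the identity of $Q_{vw}$. No new edge joins two old slots, and every new slot lies on at most one edge. So (A3) is preserved.

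\textbf{(Special pairs)} For each type, replace the fields $K_v$ of all special vertices by their free compositum over $L$, and extend the maps of the special pairs by the formulas in (A4). Suppose that a path between old slots uses a new edge. The first such edge leaves a slot at a special vertex $v$ with coordinate in $K_v\setminus L$. This set is invariant under $\PGL_2(K_0)$, and at the other special vertices it consists of new slots. New slots only lie on edges that come from special pairs. So the path follows special pairs, without backtracking, until it returns to $v$. The special pairs form a bipartite graph, so this takes at least four steps. Again (A3) is preserved.

We apply the two operations alternately, infinitely often, and take the union.
\end{proof}

\section{Construction of the next partial hexagon}

In this section and the next, $A$ is a partial hexagon with an atlas.

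\begin{defn}
Let $A^+$ be obtained from $A$ by adjoining every slot at every vertex $v$ as a new neighbor of $v$. We call $v$ its \emph{parent}. Let $A'$ be obtained from $A^+$ by adjoining the following paths, with new inner vertices:
\begin{enumerate}[label=(\roman*)]
\item a \emph{long rung}, of length $4$, between any two slots joined in the matching graph;
\item a \emph{short rung}, of length $3$, between $\pi_v(b)$ and $\pi_b(v)$, for each remote pair $\{v,b\}$ of $A$.
\end{enumerate}
The vertices of $A$ are \emph{old}. The others are \emph{new}; they are \emph{slot points}, \emph{slot lines}, and the inner vertices of rungs, called \emph{rung points} and \emph{rung lines}.
\end{defn}

The parents of the two ends of a rung are opposite or remote in $A$. By (A1), a marked slot is an end of exactly one short rung, and an unmarked slot of none. A rung point either lies on exactly one slot line, or it is the \emph{middle point} of a long rung between two slot points. For old $v$, we identify $P_v$ with the set of neighbors of $v$ in $A'$.

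\subsection{Distances}

\begin{lem}\label{girth}
The graph $A'$ is a partial hexagon. Old vertices are opposite in $A'$ if and only if they are opposite in $A$. Furthermore, the following hold in $A'$ for each old vertex $v$.
\begin{enumerate}[label=(\roman*)]
\item For old $b$ of the other type, $\pi_v(b)$ is the neighbor of $v$ nearest to $b$.
\item For old $w$ opposite $v$ and $b\in P_v$, we have $d(b,g_{vw}(b))=4$.
\item No vertex of $A^+$ is remote from $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a cycle containing $k\geq1$ rungs. Its length is even, so it suffices to show that it exceeds $10$. Consecutive rungs share an end or are separated by at least two edges, and two short rungs never share an end. This settles $k\geq3$. For $k=1$, the length is at least $4+2+6$ or $3+2+7$.

Let $k=2$. If the rungs are disjoint, the length is at least $10$, and equality would require two short rungs for the same remote pair. Otherwise they share exactly one end $a$, with parent $v$. If both are long, their other ends have distinct parents of the same type, and the length is at least $8+2+2$. If one is short, then $a=\pi_v(b)$ and the long one ends in a slot $g_{vw}(a)$. By (A2), $b$ is not a neighbor of $w$, so the length is at least $7+2+3$.

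A path between old vertices that leaves $A$ has length at least $5$, so opposition is preserved. Assertion (i) follows from (A1) and the short rungs. Assertion (ii) follows from (i) and (A2) if $b$ or $g_{vw}(b)$ is old, and from the long rungs otherwise. For old vertices, (iii) holds because of the short rungs. For a slot, it follows from (ii) if the parent is opposite $v$, and it is clear otherwise.
\end{proof}

\subsection{Lines of valency two}

The \emph{core} of a finite graph is what remains after repeatedly deleting vertices of valency at most $1$. The deleted vertices form trees, each joined to the core by at most one edge.

\begin{defn}\label{loose}
For a finite subgraph $\Sigma$ of a partial hexagon, let $t(\Sigma)$ be the number of lines of valency $2$ in $\Sigma$. For a point $x$, let $t_x(\Sigma)$ be the number of those that are not joined to $x$ by an edge of $\Sigma$. The partial hexagon is \emph{loose} if
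\[ t(\Sigma)\geq5\quad\text{and}\quad t_x(\Sigma)\geq3 \]
for all points $x$ and all non-empty finite $\Sigma$ of minimal valency at least $2$, and if the same holds with points and lines interchanged.
\end{defn}

\begin{lem}\label{stayloose}
If $A$ is loose, then so is $A'$.
\end{lem}

\begin{proof}
Let $\Sigma$ violate one of the two inequalities and have as few edges as possible for that inequality. Then $\Sigma$ is connected and is not a cycle. It contains every rung of which it contains an edge.

An \emph{ear} is a maximal path, possibly closed, whose inner vertices have valency $2$ in $\Sigma$. If we delete an ear and pass to the core, the result is non-empty, and at most two lines newly acquire valency $2$. If an end of the ear is a point, at most one line does.

We will use the following remark twice.
\begin{itemize}
\item[(*)] Suppose that $\Sigma\not\subseteq A$, that $\Sigma$ has no long rung between points, and that its slot lines have valency at least $3$. Then $\Sigma$ has at least three rungs. If it has at most four, then its long rungs form a triangle or a quadrangle containing all its slot lines.
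\end{itemize}
Indeed, let $H$ be the graph formed by the slot lines of $\Sigma$ and the long rungs of $\Sigma$ between them. It is non-empty. Every slot line is an end of at least two rungs of $\Sigma$, so $H$ has no isolated vertices, and each leaf of $H$ carries a short rung. By (A3), a component of $H$ that is a tree accounts for at least six rungs. Every other component contains a cycle, and it accounts for at least five rungs if it has a leaf. This proves (*).

\textbf{Case 1.} $t(\Sigma)\le4$.

Then $\Sigma\not\subseteq A$. By minimality, no ear has two inner lines. Every rung contains a line, so (*) applies and $\Sigma$ has $j\in\{3,4\}$ rungs. It also has exactly $j$ slots. Let $e\le j$ be the number of edges of $\Sigma$ between a slot and its parent, and let $t_0$ be the number of old lines of valency $2$ in $\Sigma$. Then $e+t_0\le t(\Sigma)\leq4$.

A line of valency $2$ in the core of $\Sigma\cap A$ either has valency $2$ in $\Sigma$, or leads to one of the $e$ edges, directly or through a deleted tree. Distinct lines lead to distinct edges. Since $A$ is loose, the core is empty, so $\Sigma\cap A$ is a forest. If it has $c$ components and $\ell$ lines, then counting leaves gives $e\geq 2c+\ell-t_0$. Hence $\ell+2c\le4$.

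At most one slot line carries a short rung, and all the others are joined to their parents in $\Sigma$. So two adjacent vertices of $H$ have their parents in the forest. These are opposite points, and a path between them contains at least three lines. Hence $c=2$, $\ell=0$ and $e=4$. So all four slots are lines, $H$ is a quadrangle, and two of its vertices have the same parent. This gives a cycle of length at most $10$, a contradiction.

\textbf{Case 2.} $t_x(\Sigma)\le2$.

By Case 1, the point $x$ has valency at least $3$ in $\Sigma$. By minimality, no ear contains two lines counted by $t_x$, and no ear ending in $x$ contains one. If $x$ were a slot, a long rung at $x$ would contradict this. So $x$ is old, $\Sigma\not\subseteq A$, and all rung lines of $\Sigma$ are counted. In particular, there is no long rung between points. A slot line of valency $2$ would share its ear with a rung line, and it would be counted or adjacent to $x$; both are impossible. Now (*) yields three rung lines, a contradiction.

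The dual statements follow by symmetry.
\end{proof}

\section{Construction of the next atlas}

We now assume that $A$ is loose, and extend the atlas to $A'$. We construct the data for lines; the data for points are obtained by interchanging the types. Distances and classes refer to $A'$. For an old point $x$, let $x^\perp$ consist of $x$ and all points on the old lines through $x$.

\begin{nota}
If $y$ is a slot line, $\rho_y$ denotes its parent. If $y$ is a rung line, we denote its two points by $\rho_y$ and $\sigma_y$, as follows. If one of them is a slot point, it is $\rho_y$. Otherwise $y$ lies on a long rung between slot lines, and by (A3) we can choose $\sigma_y$ to lie on an unmarked one. We put $T_y=\{[\rho_y]_y,[\sigma_y]_y\}$.
\end{nota}

Following the paths of length at most $5$ that start in a new line, we find its classes.

\begin{observation}\label{classes}
\begin{enumerate}[label=(\roman*)]
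\item Let $r$ be a rung point on a slot line $a$. If its rung is long, then $[r]_a\cap A^+$ consists of the parent of the other end. If its rung is short, so that $a=\pi_x(b)$, then $[r]_a\cap A^+$ is the set of points on $b$. Apart from this class and $[\rho_a]_a$, every class has at most one point in $A^+$.
\item Let $y$ be a rung line. If $\sigma_y$ is a middle point, then $[\sigma_y]_y\cap A^+$ is the set of points on an old line. Otherwise $\sigma_y$ lies on a slot line with parent $x$, and $[\sigma_y]_y\cap A^+=x^\perp$.
\item A path of length $6$ between two slot lines does not both begin and end with a rung, because two short rungs never share an end.
\end{enumerate}
\end{observation}

\subsection{Copying the old lines}

For a new line $y$, let $\Omega_y^0$ be the set of classes of $\sim_y$ that meet $A^+$. By Observation~\ref{symm}, the circle $P_w$ of each old line $w$ opposite $y$ maps injectively into $\Omega^0_y$. We take these circles as blocks. To find initial sets, we use the following lemma.

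\begin{lem}\label{forest}
Let $\cF$ be a non-empty finite set of old lines. Consider $m$ sets, called \emph{sources}, each of which is a single point of $A^+$, the set of points on an old line not in $\cF$, or a set $x^\perp$ with $x$ on no line of $\cF$. Suppose that $m\le4$ and the last kind does not occur, or that $m\le3$ and it occurs once. Call a point on a line of $\cF$ \emph{tied} if it lies in a source or on a second line of $\cF$, and suppose that every line of $\cF$ has at least three tied points.

Let $\Sigma$ be the graph induced on $\cF$, the tied points and the source lines, together with $x$ and the lines joining $x$ to tied points if $x^\perp$ occurs. Then $\Sigma$ is a forest, and each of its leaves is a source point, a source line or $x$. In particular $m\geq3$, and if $m=3$, then $\cF$ is a single line meeting the three sources in three distinct points.
\end{lem}

\begin{proof}
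Call the source points, the source lines and $x$ the source vertices. By construction, every leaf is a source vertex. The core of $\Sigma$ lies in $A$. Consider a line of valency $2$ in the core. If its valency in $\Sigma$ is larger, then a deleted tree is attached to it, and this tree contains a source vertex. Otherwise it is a source line, or it is joined to $x$ in the core. Distinct lines give distinct source vertices. So the core satisfies $t\le4$ if it does not contain $x$, and $t_x\le2$ if it does. As $A$ is loose, the core is empty.

A tree containing $j\geq1$ lines of $\cF$ has at least $j+2$ leaves, and a line of $\cF$ has at most one point in each source. This gives the last assertion.
\end{proof}

\begin{lem}\label{initial}
For every new line $y$, the system $\Omega^0_y$ is sparse. Moreover, the following sets are initial.
\begin{enumerate}[label=(\roman*)]
\item If $y$ is a slot line: every set $B\cup\{u\}$, where $B$ is a block and $u\in\Omega_y^0$.
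\item If $y$ is a slot line: every set $\{[\rho_y]_y,u_1,u_2,u_3\}$ of four classes such that no block contains both $u_1$ and $u_2$.
\item If $y$ is a rung line: the union of $T_y$ with a block, with one class, or with the classes of two points of $A^+$ that are not on a common old line.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be empty or one of these sets, and suppose that it is not initial. Then there is a finite family $\cF$ of old lines opposite $y$, each with at least four classes in $Z$ or on other members. We disregard the class $[\rho_y]_y$, which leaves three on each line. By Observation~\ref{classes}, at most one other class has more than one point in $A^+$, and these points form a source. We take this source together with the block or the further classes that make up $Z$. Then every line of $\cF$ has three tied points.

If $Z$ is empty or as in (iii), Lemma~\ref{forest} gives a contradiction at once. The same holds in (i) and (ii) if $y$ is unmarked. So let $y=\pi_x(b)$, and let $\beta$ be the class of the points on $b$.

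In (i), the family is a single line meeting $B$, $u$ and $b$ in three distinct points. As there is no second member, $\beta$ lies in $Z$, and hence in $B$. So this line, $b$ and the line of $B$ form a triangle, which is impossible.

In (ii), if $\beta\in Z$, there are only three sources. If the lines of $\cF$ meet $b$ in at most one point and $\beta\notin Z$, we can omit the source $b$. In both cases we obtain a block containing $u_1$ and $u_2$, a contradiction. In the remaining case, $b$ is not a leaf of the forest, and its component contains two lines of $\cF$. That component has at least four leaves, but only three sources are left.
\end{proof}

For a slot line $a$ we put $C_a=P(\Omega_a^0)$, and for an old line $v$ we put $C_v=P_v$. By Observation~\ref{classes}(i), the circle $C_a$ contains $[b]_a$ for every point $b$ on $a$.

\subsection{The new circles}\label{newcircles}

We define a circle $P'_v$ and a map $\pi'_v$ for every line $v$ of $A'$.

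\textbf{(Old lines)} Let $v$ be old. For each slot line $a$ opposite $v$, the circle $P_v$ is a regular subcircle of $C_a$ by Lemma~\ref{initial}(i). Let $P'_v$ be the free amalgam over $P_v$ of copies of these $C_a$, with one further indeterminate adjoined for each middle point remote from $v$.

If $d(v,b)\le5$, let $\pi'_v(b)\in P_v$ be the neighbor of $v$ nearest to $b$. If $b$ is remote from $v$, then it is a rung point by Lemma~\ref{girth}(iii). If it is a middle point, let $\pi'_v(b)$ be its indeterminate. If it lies on the slot line $a$, let $\pi'_v(b)$ be the element $[b]_a$ of the copy of $C_a$. By Observation~\ref{symm}, for $b$ on $a$, this element lies in $P_v$ exactly if $d(v,b)=5$, and then it is the nearest neighbor. So (A1) holds, and $\pi_v'$ extends $\pi_v$.

\textbf{(New lines)} Let $y$ be new. We define a block system $\Omega_y$, starting from the set of all classes of $\sim_y$. If $y$ is a rung line, we keep the blocks of $\Omega_y^0$. If $y$ is a slot line, we instead enlarge $\Omega^0_y$ to the single block $C_y$. In both cases, for each slot line $a$ opposite $y$, we adjoin a copy of $C_a$ as a block. In it we identify $[b]_a$ with $[b]_y$ for all points $b$ on $a$, and also for $b=\rho_y$ if $\rho_y\in A^+$.

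By Observation~\ref{symm}, this identifies neither two elements of $C_a$ nor two classes of $\sim_y$. If $y$ is a slot line, then by Observation~\ref{classes}(iii) the block $C_a$ meets the other blocks only in $[\rho_y]_y$ and $[\rho_a]_y$. If $y$ is a rung line, it meets them only inside $T_y\cup\{[\rho_a]_y\}$. With Lemma~\ref{initial}, it follows that $\Omega_y$ is sparse and that the following sets are initial:
\begin{enumerate}
\item[(I1)] for a slot line $y$, the set $C_y$, its union with one block $C_a$, and its union with the classes of the two points of a rung line opposite $y$;
\item[(I2)] for a rung line $y$, the set $T_y\cup C_w$, where $w$ is an old line or a slot line opposite $y$.
\end{enumerate}
For (I1), note that the two points of a rung line never lie on the same slot line. We put $P'_y=P(\Omega_y)$ and $\pi'_y(b)=[b]_y$. Then (A1) holds.

Pairs of rung lines need one more lemma.

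\begin{lem}\label{four}
Let $y$ and $y'$ be opposite rung lines, and let $Z\subseteq\Omega_y$ consist of the classes of the points on $y$ and $y'$. Then $Z$ is regular in $P'_y$, and $\<Z\>\cap\Omega_y=Z$.
\end{lem}

\begin{proof}
We may assume $|Z|=4$, so that the points $r_1,r_2$ of $y'$ are remote from $y$. If $r_i$ lies on a slot line $a_i$, put $u_i=\rho_{a_i}$ and $X_i=C_{a_i}$. Otherwise put $u_i=r_i$ and $X_i=\{[r_i]_y\}$. Let
\[ Z_0=T_y\cup\{[u_1]_y,[u_2]_y\}\quad\text{and}\quad Z_1=Z_0\cup X_1\cup X_2. \]
The parents of the ends of a rung are opposite or remote in $A$, so no old line contains both $u_1$ and $u_2$. Hence $Z_1$ is initial, by Lemma~\ref{initial}(iii). For each $a=a_i$ that occurs, put $Q_i=C_a\cap Z_0\subseteq T_y\cup\{[u_i]_y\}$. We claim:
\begin{itemize}
\item[(*)] The set $Q_i\cup\{[r_i]_y\}$ is regular in $C_a$.
\end{itemize}
This is clear unless the set has four elements. Then it consists of the classes $[\rho_a]_a$, $[\rho_y]_a$, $[\sigma_y]_a$ and $[r_i]_a$ of $\Omega^0_a$. By Lemma~\ref{initial}(ii), it suffices to show that no old line meets both $[\rho_y]_a$ and $[\sigma_y]_a$.

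Let $p$ be a point of $y$, and let $e$ be the end of the rung of $y$ on the side of $p$. If $p=e$, then by Observation~\ref{classes}(i) all points of $[p]_a\cap A^+$ lie on the parent of $e$. Otherwise $p$ is a rung point, and there is a path of length $5$ from $a$ to $p$ that begins with a rung and avoids $y$. That rung must end in $e$. So $[p]_a\cap A^+$ is the parent of $e$ or the set of points on it. Thus an old line meeting both classes would put the parents of the two ends at distance at most $4$ in $A$. This proves (*).

The field $E(Z_1)$ arises from the rational function field $E(Z_0)$ by tensoring with the fields $F(C_{a_i})$ over $F(Q_i)$ and taking fractions. By (*) and Observation~\ref{generic}, the $x_p$ with $p\in Z_0\cup Z$ are algebraically independent, and $E(Z_1)$ is regular over the field they generate. Hence $E(\Omega_y)$ is regular over $\F_2(x_p:p\in Z)$, and so $Z$ is regular.

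Suppose that $\xi\in\<Z\>\cap\Omega_y$ is not in $Z$. Since $Z_1$ is initial, $\xi\in Z_1$, say $\xi\in C_{a_1}$. The elements of $\<Z\>$ are in generic coordinates, so the four elements of $T_y\cup\{[r_1]_y,\xi\}$ are algebraically independent. Therefore $[r_2]_y$ is algebraic over $E(T_y\cup C_{a_1})$. This contradicts (I2) and Lemma~\ref{glue}.
\end{proof}

\subsection{The new perspectivities}

We define $g'_{vw}\colon D'_{vw}\to D'_{wv}$ for opposite lines $v$ and $w$ of $A'$.

\textbf{Case 1.} Both are old. We keep $g_{vw}\colon P_v\to P_w$. Then (A2) holds by Lemma~\ref{girth}(ii).

\textbf{Case 2.} $v$ is old and $w$ is a slot line. We take the identity between the two copies of $C_w$. They are regular by Fact~\ref{fields} and (I1).

\textbf{Case 3.} Both are slot lines. The set $C_v\cup C_w$ is initial in $\Omega_v$ and in $\Omega_w$, and the two circles are glued in the same way in both. We take the isomorphism between the generated subcircles given by Corollary~\ref{gluecor}(ii).

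\textbf{Case 4.} $v$ is an old line or a slot line, and $w$ is a rung line. On both sides, we take the subcircle generated by $C_v$ and the images of $\rho_w$ and $\sigma_w$. By construction and Observation~\ref{symm}, such an image lies in $C_v$ on one side exactly if it does on the other, and then it is the same element. We claim that the remaining images are algebraically independent over the field of $C_v$, and that both subcircles are regular. At a new line, this follows from (I1), (I2) and Corollary~\ref{gluecor}. At an old line $v$, the remaining images lie in different factors of the amalgam, so it follows from Lemma~\ref{initial}(i), Corollary~\ref{gluecor} and Fact~\ref{fields}(ii). Hence the identity of $C_v$ extends to an isomorphism that matches the images.

\textbf{Case 5.} Both are rung lines. By Observation~\ref{symm}, the images of their four points have the same coincidences on both sides. Four distinct elements of a circle have transcendental cross-ratio. So matching the images defines an isomorphism between the generated subcircles, and these are regular by Lemma~\ref{four}.

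In Cases 2 to 5, the map sends $\pi'_v(b)$ to $\pi'_w(b)$ for all $b$ on $v$ or $w$, by the definitions in Section~\ref{newcircles} and Observation~\ref{symm}. So (A2) holds.

\begin{lem}\label{tracks}
No two distinct marked slots at lines of $A'$ are connected in the matching graph of the maps $g'_{vw}$.
\end{lem}

\begin{proof}
For a rung line $v$, put $C_v=T_v$. For an old line $v$, let $\Omega_v\subseteq P'_v$ consist of $P_v$, the copies of the sets $\Omega_a^0$, and the indeterminates of the middle points. Then $\Omega_v$ contains all values of $\pi'_v$, for every line $v$. We have:
\begin{itemize}
\item[(*)] An element of $\Omega_v\setminus C_v$ lies in $D'_{vw}$ only if it is $\pi'_v(b)$ for a point $b$ on $w$, or $w$ is a slot line and the element lies in the copy of $C_w$.
\end{itemize}
For new $v$, this is Corollary~\ref{gluecor}(i) and Lemma~\ref{four}. For old $v$, only Case 4 needs an argument. There, by Fact~\ref{fields}(ii), the set $D'_{vw}$ contains the indeterminate of a middle point only if that point lies on $w$. Moreover, it meets the copy of $C_a$ in $P_v$, or in $\<P_v\cup\{[b]_a\}\>$ if $a$ and $w$ share a point $b$. Now (*) follows from Lemma~\ref{initial}(i) and Corollary~\ref{gluecor}(i).

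Let $\xi=\pi'_v(b)$ be a marked slot. Suppose first that $\xi\notin C_v$. Then $\xi$ lies in the copy of $C_a$, for a slot line $a$, only if $b$ lies on $a$. By (*), it lies in $D'_{vw}$ only if $b$ lies on $w$, and then its image is not a slot. So $\xi$ is isolated in the matching graph.

Now suppose that $\xi\in C_v$. Then $v$ is a slot line and $\xi\in\Omega^0_v$. Its image at an opposite line $w$ is the element $\xi$ of the copy of $C_v$, which belongs to $\Omega_w$. As $\xi$ is not the class of a point on $v$, this image is either not a slot, or it lies neither in $C_w$, nor in the copy of another slot line's circle, nor in the image of $\pi'_w$. In the second case it is unmarked, and by (*) its only neighbor in the matching graph is $\xi$.
\end{proof}

\begin{prop}\label{step}
If $A$ is a loose partial hexagon with an atlas, then $A'$ is a loose partial hexagon with an atlas that extends the given one.
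\end{prop}

\begin{proof}
The data above and their duals satisfy (A1) and (A2). They satisfy (A3) by Lemma~\ref{tracks} and (A4) by Case 1. The claim follows from Lemmas~\ref{complete}, \ref{girth} and~\ref{stayloose}.
\end{proof}

\section{Hexagons whose projectivity groups are Moufang sets}

\begin{theorem}\label{main}
Let $K_0\neq\F_2$ be a field of characteristic $2$ in which $\F_2$ is algebraically closed. Then there exists a thick generalized hexagon $\Gamma$ of cardinality $|K_0|$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every point or line $v$, there are a field $K\supseteq K_0$ and an identification of $\Gamma(v)$ with $K\cup\{\infty\}$ such that
\[ \PSL_2(K)\le\Pi^+(v)\le\Pi(v)\le\PGaL_2(K). \]
In particular, $\Pi^+(v)$ and $\Pi(v)$ are Moufang sets.
\item For some point and some line, every element of $\PGL_2(K_0)$ is a self-projectivity of length $4$.
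\item $\Gamma$ is not Moufang.
\end{enumerate}
\end{theorem}

\begin{proof}
As $\F_2$ is perfect, $K_0/\F_2$ is regular. Let $A_0$ consist of the special vertices of both types, without any edges. It is trivially loose. Let $P_v$ be the circle over the field obtained from $K_0$ by adjoining one indeterminate $\pi_v(b)$ for each vertex $b$ of the other type. Define all maps $g_{vw}$ on $K_0\cup\{\infty\}$, by (A4) for special pairs and as the identity otherwise. All marked slots are isolated, so this is a partial atlas, and Lemma~\ref{complete} turns it into an atlas.

Using Proposition~\ref{step}, put $A_{i+1}=A_i'$ and $\Gamma=\bigcup_iA_i$. No step increases the cardinality. By Lemma~\ref{girth}, the graph $\Gamma$ is a partial hexagon in which every point is at distance at most $5$ from every line. All valencies are infinite, so $\Gamma$ is a thick generalized hexagon.

\textbf{(Projectivities)} The set $\Gamma(v)$ is the increasing union of the circles $P_v$ of all stages, so it is a circle over some field $K$. By Lemma~\ref{girth}(ii), the perspectivity $v\per w$ is the union of the maps $g_{vw}$. Hence it is an isomorphism of circles, and $\Pi(v)\le\PGaL_2(K)$. By (A4), the self-projectivity
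\[ v_1\per w_\gamma\per v_2\per w_{\mathrm{id}}\per v_1 \]
acts as $\gamma$ on all of $\Gamma(v_1)$. This proves (ii).

\textbf{(Root groups)} By Fact~\ref{twotrans}, it suffices to prove (i) for $v=v_1$. Let $N$ be the group of all maps $z\mapsto mz+c$ in $\Pi^+(v_1)$, and call $m$ the multiplier. Choose $\lambda\in K_0\setminus\F_2$. By (ii), the group $N$ contains $h\colon z\mapsto\lambda z$ and $z\mapsto(\lambda+1)z$.

Let $c\in K$. By Fact~\ref{twotrans}, some element of $\Pi^+(v_1)$ has the form $z\mapsto az^\varphi+c$ with $\varphi\in\operatorname{Aut}(K)$. Put $\mu=\lambda^\varphi$. Conjugating our two maps by this element, we see that $N$ contains $h'\colon z\mapsto\mu z+(\mu+1)c$ and a map with multiplier $\mu+1$. Now $hh'(h'h)^{-1}$ is the translation by $(\lambda+1)(\mu+1)c$. Conjugating it by an element of $N$ with multiplier $(\lambda+1)^{-1}(\mu+1)^{-1}$ gives the translation by $c$.

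So $\Pi^+(v_1)$ contains the full group of translations. This group is sharply transitive on $K$ and normal in the stabilizer of $\infty$ in $\PGaL_2(K)$. Its conjugates under the transitive group $\Pi^+(v_1)$ generate $\PSL_2(K)$. This proves (i).

\textbf{(Failure of the Moufang property)} Suppose that $\Gamma$ is Moufang. Choose opposite points $p_1,p_2$, three lines $L_1,L_2,L_3$ at distance $3$ from both, and a third point $p_3$ at distance $3$ from $L_1$ and $L_2$. The $L_j$ are pairwise opposite, and so are the $p_i$. By Fact~\ref{regulus}, each $p_i$ is joined to each $L_j$ by a path of length $3$. Because of the oppositions, these nine paths have no inner vertex in common. So their union $\Sigma$ has minimal valency $2$, and it has no three consecutive vertices of valency $2$.

Since $A_0$ has no edges, there is an $i$ with $\Sigma\subseteq A_{i+1}$ and $\Sigma\not\subseteq A_i$. Then $\Sigma$ contains one of the rungs adjoined at this step. It contains no long one, as that would give three consecutive vertices of valency $2$. So it contains a short one. Each end of this rung has only its parent as a further neighbor in $\Sigma$. This gives four consecutive vertices of valency $2$, a contradiction.
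\end{proof}

\end{document}
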